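\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\title{A short proof of the dimension bound for invariant measures of measurable IFS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\rho}{\varrho}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Jaroszewska--Rams bound, entropy over Lyapunov exponent, for the Hausdorff dimension of an ergodic invariant measure of a measurable iterated function system in a separable metric space.
The probabilities may be arbitrary Borel functions and may vanish.
We also show that an integrability condition, used tacitly in the original proof, can be dropped in totally bounded spaces but not in general.
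\end{abstract}

\section{Introduction and statement of the result}

This note concerns the principle that the dimension of an invariant measure of an iterated function system is at most its entropy divided by its rate of contraction.
For systems contracting on average, results of this kind were proved e.g.\ in \cite{NSB}, \cite{R}, \cite{JP} and \cite{A}.
Finer estimates are available for smooth maps, see \cite{FH} and the recent papers \cite{BRH}, \cite{M}.
Jaroszewska and Rams \cite{JR} treated Borel maps of a separable metric space with place-dependent probabilities, and their theorem is used, for instance, in \cite{BS}.
We know of no other proof in that generality, and our aim is to give a simpler one.

Let $(X,\rho)$ be a separable metric space and $I$ a finite set with at least two elements.
Let $S_i:X\to X$ and $p_i:X\to[0,1]$, $i\in I$, be Borel, with $\sum_I p_i\equiv1$.
A Borel measure $\mu$ is {\it invariant} if $\mu=\sum_I S_{i*}(p_i\mu)$.
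It is {\it ergodic} if it is an extreme point of the set of invariant probability measures.
By $\dim_H(\mu)$ we mean the infimum of the Hausdorff dimensions of Borel sets of full measure.

For a word $w=w_1\ldots w_N$ let $w^k=w_1\ldots w_k$, with $w^0$ the empty word, and put
\[
S_w=S_{w_N}\circ\ldots\circ S_{w_1},\qquad p_w(x)=\prod_{k=0}^{N-1}p_{w_{k+1}}(S_{w^k}x).
\]
For $0\le n\le N$ the {\it Bowen ball} is
\[
B_n(x,w,\delta)=\{y\in X:\ \rho(S_{w^k}x,S_{w^k}y)<\delta\ \text{ for } 0\le k\le n\}.
\]
As in \cite{JR}, let
\begin{align*}
h_N(\mu,\delta)&=-\int_X\sum_{w\in I^N}p_w(x)\inf_{y\in B_N(x,w,\delta)}\log p_w(y)\,\mu(dx),\\
\lambda_N(\mu,\delta)&=\int_X\sum_{w\in I^N}p_w(x)\sup_{\substack{y\in B_N(x,w,\delta)\\ y\ne x}}\log\frac{\rho(S_wx,S_wy)}{\rho(x,y)}\,\mu(dx),
\end{align*}
where $\sup\emptyset=-\infty$, and let
\[
h(\mu)=\lim_{N\to\infty}\frac1N\lim_{\delta\searrow0}h_N(\mu,\delta),\qquad
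\lambda(\mu)=\lim_{N\to\infty}\frac1N\lim_{\delta\searrow0}\lambda_N(\mu,\delta).
\]
(For our purposes the limits in $N$ could be upper limits.)
Theorem 1 of \cite{JR} asserts that for positive probabilities and ergodic $\mu$
\begin{equation}\label{eqn:JR}
\dim_H(\mu)\le-\frac{h(\mu)}{\lambda(\mu)}
\end{equation}
whenever this ratio is well defined and nonnegative.
As explained there, the proviso forces $-\infty\le\lambda(\mu)<0$.

We will work with the simpler quantity
\[
h_*(\mu)=-\int_X\sum_I p_i\log p_i\,d\mu\qquad(0\log0=0).
\]
Taking $y=x$ in the infimum and using invariance gives $h_N(\mu,\delta)\ge Nh_*(\mu)$, so $h_*(\mu)\le h(\mu)$.
We will also refer to the following condition: for some $M\ge1$ and $\delta_0>0$,
\begin{equation}\label{eqn:F}
\int_X\sum_{w\in I^M}p_w(x)\sup_{\substack{y\in B_{M-1}(x,w,\delta_0)\\ y\ne x}}\log^+\frac{\rho(S_wx,S_wy)}{\rho(x,y)}\,\mu(dx)<\infty,
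\end{equation}
where an empty supremum counts as $0$.

\begin{thm}\label{thm:dim}
Let $\mu$ be ergodic and $-\infty\le\lambda(\mu)<0$.
Assume that \eqref{eqn:F} holds or that $X$ is totally bounded.
Then
\[
\dim_H(\mu)\le-\frac{h_*(\mu)}{\lambda(\mu)}.
\]
In particular, \eqref{eqn:JR} holds whenever its right-hand side is defined.
\end{thm}

Condition \eqref{eqn:F} is not displayed in the statement in \cite{JR}, but it is used in the proof.
In Section 3 of that paper the suprema are taken over ordinary balls, and the resulting integral $I_L^{\delta,\vartheta}$ is taken to be finite.
This implies \eqref{eqn:F} with $M=1$, or with $M=N$ when the argument is run for the $N$-th iterate.
Suppose that $h(\mu)$ and $\lambda(\mu)$ are defined as in that proof, with ordinary balls, or merely with $B_{N-1}$ in place of $B_N$.
Then both can only increase, negativity of the exponent implies \eqref{eqn:F}, and Theorem \ref{thm:dim} gives \eqref{eqn:JR} {\it with no additional assumption}.
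So the theorem contains everything that the argument of \cite{JR} is meant to yield.
It also allows the probabilities to vanish, an extension suggested in \cite{JR} in connection with \cite{We}.

With the definitions exactly as printed, Theorem \ref{thm:dim} proves \eqref{eqn:JR} for all Borel maps of a totally bounded space.
In an arbitrary separable space, however, the printed statement is false, so an assumption such as \eqref{eqn:F} cannot be avoided.

\begin{example}\label{example}
There is a system of two continuous maps of a separable metric space, with $p_1=p_2=1/2$, which has an ergodic measure $\mu$ such that $h(\mu)=\log2$, $\lambda(\mu)=-\log2$ and $\dim_H(\mu)\ge2$.
\end{example}

Several of our ingredients are known.
Covering by balls around images of reference points, and counting these balls by means of $\sum_w p_w=1$, comes from \cite{R} and \cite{JR}.
The proof of Lemma \ref{lem:erg} is a classical argument for stationary Markov chains.
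Lemma \ref{lem:shrink} is a variant of the easy half of Kingman's theorem \cite{Ki}.
The approximation of the probabilities in Lemma \ref{lem:cover} is analogous to the Markov approximation in \cite{AC}.
Example \ref{example} rests on the fact, going back to Rokhlin and Parry, that a countably valued process of positive entropy can be determined by its past (see \cite{P}, \cite{Ka}, and compare \cite{Ri}).

The simplification comes from following one trajectory at a time and comparing it with countably many fixed ones.
This replaces the decomposition of $\mu$, the uses of Egorov's theorem and the four exceptional families of \cite{JR}, as well as the passage to iterates of the system.
We quote only Birkhoff's theorem, the martingale convergence theorem and the density of bounded Lipschitz functions in $L^1(\mu)$.

The second section introduces the skew product, proves its ergodicity and ends with the construction of Example \ref{example}, which is not needed later.
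The third section contains the proof of Theorem \ref{thm:dim}.

\section{Preliminaries}

Let $\mu$ be an ergodic measure and let $\sigma$ be the left shift on $\Sigma=I^{\N}$, where $\N=\{1,2,\ldots\}$.
Let $p_x$ be the probability measure on $\Sigma$ which gives mass $p_w(x)$ to the sequences beginning with $w$.
On $X\times\Sigma$ define
\[
\nu(d(x,\omega))=p_x(d\omega)\,\mu(dx),\qquad S(x,\omega)=(S_{\omega_1}x,\sigma\omega).
\]
We write $z=(x,\omega)$ and $x_n=S_{\omega^n}x$, and ``almost every $z$'' refers to $\nu$.
Each $x_n$ has distribution $\mu$, by invariance.
Since $p_{vw}(x)=p_v(x)p_w(S_vx)$, the conditional distribution of $\sigma^n\omega$ given $(x,\omega^n)$ is $p_{x_n}$.
Hence $S$ preserves $\nu$.

\begin{lem}\label{lem:erg}
The measure $\nu$ is ergodic for $S$.
\end{lem}

\begin{proof}
Let $D=S^{-1}D$ be a Borel set and put $u(x)=p_x\{\omega:(x,\omega)\in D\}$.
The conditional expectation of $1_D=1_D\circ S^n$ given $(x,\omega^n)$ is $u(x_n)$.
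By the invariance of $\nu$ and the martingale convergence theorem,
\[
\int|1_D-u(x_0)|\,d\nu=\int|1_D-u(x_n)|\,d\nu\longrightarrow0 .
\]
Thus $1_D=u(x_0)=u(x_1)$ almost everywhere.
For every Borel set $A\subset X$ we get
\[
\sum_I S_{i*}(p_iu\mu)(A)=\int u(x_0)1_A(x_1)\,d\nu=\int u(x_1)1_A(x_1)\,d\nu=\int_Au\,d\mu .
\]
So $u\mu$ and $(1-u)\mu$ are invariant.
They are mutually singular, because $u\in\{0,1\}$ almost everywhere, and their sum is $\mu$.
As $\mu$ is extreme, one of them vanishes, i.e.\ $\nu(D)\in\{0,1\}$.
\end{proof}

\begin{cor}\label{cor:erg}
If $f:X\times\Sigma\to[-\infty,\infty]$ is Borel and $f^+$ is integrable, then for almost every $z$
\[
\frac1n\sum_{k=0}^{n-1}f(S^kz)\to\int f\,d\nu\qquad\text{and}\qquad\frac1nf^+(S^nz)\to0 .
\]
\end{cor}

\begin{proof}
The first limit is Birkhoff's theorem (applied to $\max\{f,-C\}$, $C\to\infty$, if the integral is $-\infty$).
The second follows from the first one for $f^+$.
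\end{proof}

We abbreviate $B_n(z,\delta)=B_n(x,\omega^n,\delta)$ and $d_n(z,y)=\rho(x_n,S_{\omega^n}y)$.
For a given $\delta$ put
\[
L_n(z)=\sup_{\substack{y\in B_n(z,\delta)\\ y\ne x}}\log\frac{d_n(z,y)}{d_0(z,y)},\qquad
G(z)=\sup_{\substack{y\in B_{M-1}(z,\delta_0)\\ y\ne x}}\log^+\frac{d_M(z,y)}{d_0(z,y)} .
\]
Then $\lambda_n(\mu,\delta)=\int L_n\,d\nu$, and \eqref{eqn:F} says that $G$ is integrable.

For each $n$, the map $y\mapsto(S_wy)_{|w|\le n}$ takes $X$ into a finite power of $X$, so some countable subset of $X$ is mapped onto a dense subset of the image.
Let $E=\{y_1,y_2,\ldots\}$ be the union of these subsets over $n$.
Then {\it $E$ meets every Bowen ball}.
Moreover, the suprema above do not change if $y$ is restricted to $E$, so $L_n$ and $G$ are Borel.

We now construct Example \ref{example}.
Let $\mu$ be the product measure on $\N^{\Z}$ under which each coordinate $\xi_k$ satisfies $\mu(\xi_k\ge m)=3/(m+2)$ for $m\in\N$.
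Each value then has probability at most $1/4$.
By the second Borel--Cantelli lemma, almost surely $\xi_{-k}\ge2k$ for infinitely many $k>0$.
So the shift-invariant Borel set
\[
X=\Big\{\xi\in\N^{\Z}:\ \limsup_{k\to-\infty}\,(k+\xi_k)=\infty\Big\}
\]
has full measure.
Let $W_k(\xi)=(\xi_k,\xi_{k+1},\ldots,\xi_{k+\xi_k})$.
Every coordinate of $\xi\in X$ occurs in one of the blocks $W_k(\xi)$ with $k\le0$.
Hence, for $\xi\ne\eta$, the formula
\[
\rho(\xi,\eta)=2^{-m},\qquad m=\min\{k\ge0:\ W_{-k}(\xi)\ne W_{-k}(\eta)\},
\]
defines an ultrametric on $X$.
Each ball is given by fixing finitely many coordinates, and each coordinate is locally constant.
So $\rho$ induces the product topology, which is separable and has no isolated points.

Let $S_1=S_2=\tau$ be the left shift and let $p_1=p_2=1/2$.
The Bernoulli measure $\mu$ is ergodic for this system, and $h(\mu)=\log2$.
Since $W_k(\tau\xi)=W_{k+1}(\xi)$, we have $\rho(\tau\xi,\tau\eta)=\rho(\xi,\eta)/2$ whenever $\rho(\tau\xi,\tau\eta)<1$.
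Bowen balls are open, so they contain points other than their centres.
Therefore $\lambda_N(\mu,\delta)=-N\log2$ for all $N$ and all $\delta\le1$.

On the other hand, all points of a set of diameter $2^{-m}$ share the coordinates $0,-1,\ldots,-(m-1)$, so such a set has outer measure at most $4^{-m}$.
Single points have measure zero.
Thus any countable cover of a set of full measure has sum of squared diameters at least $1$, and $\dim_H(\mu)\ge2$.

\section{The proof of Theorem \ref{thm:dim}}

The idea is to locate $x_n$, up to an exponentially small error, from the word $\omega^n$ and one additional label which does not depend on $n$.
Lemma \ref{lem:shrink} shows that any point of the Bowen ball locates $x_n$ in this way.
Lemma \ref{lem:cover} shows that only about $e^{nh_*(\mu)}$ words have to be considered.

\begin{lem}\label{lem:shrink}
Let $0<a<-\lambda(\mu)$ and let $\delta>0$ be sufficiently small.
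Then for almost every $z$ and all sufficiently large $n$,
\[
d_n(z,y)\le e^{-an}\qquad\text{for every } y\in B_n(z,\delta).
\]
\end{lem}

\begin{proof}
Choose $N$ so that $\lim_{\delta\searrow0}\lambda_m(\mu,\delta)<-am$ for all $m\ge N$.
Then for all small $\delta\le1$ we have $\int L_m\,d\nu<-am$ for $N\le m<2N$, and Corollary \ref{cor:erg} applies to these functions $L_m$.

Let $n\ge2N$ and $y\in B_n(z,\delta)$.
We may assume that $d_n(z,y)>0$, so that the numbers $u_k=\log d_k(z,y)$, $0\le k\le n$, are finite and negative.
If $k+m\le n$, then $S_{\omega^k}y\in B_m(S^kz,\delta)$, and so
\begin{equation}\label{eqn:step}
u_{k+m}-u_k\le L_m(S^kz).
\end{equation}
Sum \eqref{eqn:step} with $m=N$ over $0\le k\le n-2N$.
The left-hand side telescopes to $\sum_{m=N}^{2N-1}u_{n-m}-\sum_{k=0}^{N-1}u_k$.
Now add \eqref{eqn:step} with $k=n-m$ for each $N\le m<2N$.
As $u_k<0$, the result is
\[
Nu_n\le\sum_{k=0}^{n-2N}L_N(S^kz)+\sum_{m=N}^{2N-1}L_m^+(S^{n-m}z).
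\]
The right-hand side does not depend on $y$.
Divided by $n$, it tends to $\int L_N\,d\nu<-aN$ for almost every $z$.
\end{proof}

The next lemma holds for every system and every ergodic measure.

\begin{lem}\label{lem:cover}
Let $a>0$ and let $(\phi_j)$ be a finite or infinite sequence of maps from the set of finite words to $X$.
Suppose that for almost every $z$ there is $j$ such that
\begin{equation}\label{eqn:track}
\rho(x_n,\phi_j(\omega^n))\le e^{-an}\qquad\text{for all sufficiently large } n.
\end{equation}
Then $\dim_H(\mu)\le h_*(\mu)/a$.
\end{lem}

\begin{proof}
Fix $b>h_*(\mu)$.
There are positive functions $q_i$ on $X$, with $\sum_Iq_i\equiv1$ and $\log q_i$ bounded and Lipschitz, such that
\begin{equation}\label{eqn:q}
-\int_X\sum_Ip_i\log q_i\,d\mu<b .
\end{equation}
Indeed, take $q_i=(f_i+t)/\sum_{l\in I}(f_l+t)$ with $t>0$ and Lipschitz $f_i:X\to[0,1]$.
As $f_i\to p_i$ in $L^1(\mu)$, the left-hand side of \eqref{eqn:q} tends to a limit not exceeding $h_*(\mu)+\log(1+t\,\sharp I)$, which is less than $b$ for small $t$.

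For $w\in I^n$ put
\[
Q_j(w)=\prod_{k=0}^{n-1}q_{w_{k+1}}(\phi_j(w^k)).
\]
Summing out the letters, starting from the last one, gives $\sum_{w\in I^n}Q_j(w)=1$.
Let $Y_n$ be the union of the closed balls of radius $e^{-an}$ centred at the points $\phi_j(w)$ with $j\le n$, $w\in I^n$ and $Q_j(w)\ge e^{-bn}$.
There are at most $ne^{bn}$ of these balls.

Take a typical $z$ and $j$ as in \eqref{eqn:track}.
The distances in \eqref{eqn:track} are summable and the functions $\log q_i$ are Lipschitz, so
\[
\log Q_j(\omega^n)=\sum_{k=0}^{n-1}\log q_{\omega_{k+1}}(x_k)+O(1).
\]
By Corollary \ref{cor:erg} and \eqref{eqn:q}, this exceeds $-bn$ for large $n$.
Hence, for almost every $z$, we have $x_n\in Y_n$ for all large $n$.
Since $x_n$ has distribution $\mu$, it follows that $\mu(Y_n)\to1$, and so $Y=\bigcap_m\bigcup_{n\ge m}Y_n$ has full measure.
For $s>b/a$ the series $\sum_n ne^{bn}(2e^{-an})^s$ converges, so $Y$ has zero $s$-dimensional Hausdorff measure.
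Thus $\dim_H(\mu)\le b/a$, and we let $b\searrow h_*(\mu)$.
\end{proof}

To prove the theorem, fix $0<a<-\lambda(\mu)$.
It suffices to show that $\dim_H(\mu)\le h_*(\mu)/a$, and for this we only need to exhibit the maps $\phi_j$.

\medskip
{\it Case 1: condition \eqref{eqn:F} holds.}
Take $\delta\le\delta_0$ as in Lemma \ref{lem:shrink} and a typical $z$.
If $y\in B_{n-1}(z,\delta)$, then $y\in B_{n-M}(z,\delta)$ and $S_{\omega^{n-M}}y\in B_{M-1}(S^{n-M}z,\delta_0)$.
By Lemma \ref{lem:shrink} and Corollary \ref{cor:erg}, for all large $n$ and all such $y$,
\[
d_n(z,y)\le e^{G(S^{n-M}z)}d_{n-M}(z,y)\le e^{G(S^{n-M}z)-a(n-M)}<\delta .
\]
This means that $B_n(z,\delta)=B_{n-1}(z,\delta)$ for all large $n$.
Since $E$ meets every Bowen ball, some $y_j\in E$ belongs to all the sets $B_n(z,\delta)$.
By Lemma \ref{lem:shrink}, the maps $\phi_j(w)=S_wy_j$ satisfy \eqref{eqn:track}, and Lemma \ref{lem:cover} gives the assertion.

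\medskip
{\it Case 2: $X$ is totally bounded.}
Take $\delta$ as in Lemma \ref{lem:shrink} and partition $X$ into finitely many Borel sets $C_j$, $j\in J$, of diameter less than $\delta$.
Consider the system with alphabet $I\times J$, in which the letter $(i,j)$ has the map $S_i$ and the probability $p_i\cdot(1_{C_j}\circ S_i)$.
It has the same invariant measures and the same $h_*(\mu)$.
Its random trajectory is the original one, except that the $n$-th letter also records the cell containing $x_n$.

For $j\in J$ and $v=(w_1,j_1)\ldots(w_n,j_n)$, choose a point $y\in C_j$ with $S_{w^k}y\in C_{j_k}$ for $1\le k\le n$, and put $\phi_j(v)=S_wy$.
If there is no such point, define $\phi_j(v)$ arbitrarily.
When $x\in C_j$ and $v$ is the record of the first $n$ steps of $z$, such points exist ($x$ is one), and all of them lie in $B_n(z,\delta)$.
So Lemma \ref{lem:shrink} gives \eqref{eqn:track} for the new system, and Lemma \ref{lem:cover}, applied to that system, completes the proof.\qed

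\end{document}
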